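\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\FF{{\mathbb F}}
\def\cE{{\mathcal E}}
\def\cO{{\mathcal O}}
\def\cJ{{\mathcal J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The maximal number of cusps and complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

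\begin{abstract}
We determine the maximal number of ordinary cusps in a deformation of an arbitrary reduced plane curve singularity of multiplicity at most five. It equals the colength of the multiplier ideal with exponent $5/6$, apart from an explicit class of singularities for which it is smaller by one. We also find the maximal number of cusps of tetragonal and pentagonal curves disjoint from the negative section of any Hirzebruch surface. In the appendix we show that for six sheets the answer is different and depends on the arithmetic of $\Z[\omega]$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The question of how many ordinary cusps an algebraic curve can have goes back to Lefschetz, Segre and Zariski, and it remains open, see the survey \cite{GS}. For plane curves of degree $d\to\infty$, the best published constructions give $\frac{2567}{8640}d^2$ cusps \cite{CPS} (improving on \cite{Hi}), while the best upper bound is $\frac{125+\sqrt{73}}{432}d^2$ \cite{La}. The local form of the question is a basic case of the adjacency problem in singularity theory: given a reduced germ $C$ of a plane curve, find the maximal number $k(C)$ of cusps on a small deformation of $C$.

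Let us recall what is known in the local setting. For nodes in place of cusps, the answer is the $\delta$-invariant, that is, the colength of the adjoint ideal. For cusps, the semicontinuity of the spectrum \cite{Va,St} gives an upper bound, which by \cite{Bu} can be written as
\begin{equation}\label{e-bound}
k(C)\le\lambda(C):=\dim\cO/\cJ(\tfrac56C),
\end{equation}
where $\cJ$ denotes the multiplier ideal. The exact value of $k(C)$ can be read off from root systems for simple and simple elliptic singularities \cite{Ly,Lo}. Curves with a three-sheeted projection can be constructed by means of dessins d'enfants \cite{De2}. To our knowledge, no formula was available for arbitrary germs of multiplicity four or five. Since adjacencies can change along a $\mu$-constant stratum \cite{Ph}, it is not even clear a priori that $k(C)$ is a topological invariant.

We solve the problem for all germs of multiplicity at most five, and we solve its global counterpart for curves with at most five sheets over a line. Specifically:
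\begin{itemize}
\item If $C$ has multiplicity at most $4$, then \eqref{e-bound} is an equality. In multiplicity $5$ it is an equality unless $\mu(C)\le3\lambda(C')+17$, where $C'$ is the strict transform of $C$ under one blow-up, and in that case $k(C)=\lambda(C)-1$ (Theorem \ref{t-local} in Section \ref{s-local}). In particular, $k(C)$ is a topological invariant in this range.
\item On the Hirzebruch surface $\FF_e$, the maximal number of cusps of a tetragonal curve disjoint from the negative section is $3e+3\lfloor e/3\rfloor$. For pentagonal curves it is $6e+4\lfloor e/6\rfloor$, diminished by one if $e\equiv1\bmod6$ (Theorem \ref{t-global} in Section \ref{s-global}).
\item For six sheets the picture changes: such a curve on $\FF_e$ has at most $10e-1$ cusps, and this number is attained if and only if $e=a^2+ab+b^2$ with $a,b\in\Z$. Accordingly, there are germs of multiplicity $6$ with $k(C)\le\lambda(C)-2$ (Proposition \ref{p-six} in Appendix \ref{s-six}).
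\end{itemize}
We do not determine $k(C)$ in multiplicity six or more, and we do not improve the asymptotic bounds for plane curves quoted above.

The proofs use Coxeter's observation \cite{Co} that the braid group $B_m$ modulo the cubes of its generators is a finite reflection group for $m\le5$, and the description of the discriminants of these groups by Orlik and Solomon \cite{OS}. A deformation with many cusps yields a short factorization of the monodromy of $C$ into reflections. Obstructions of this kind are familiar, see \cite{Ru,Or}. Our main point is the converse. We find the shortest factorizations in all these groups, and we turn them into holomorphic deformations by means of a vanishing statement for flat unitary bundles on $\PP^1$.

Section \ref{s-prel} contains the background and a formula for $\lambda(C)$ in terms of the monodromy. Section \ref{s-fact} deals with factorizations into reflections. Sections \ref{s-local} and \ref{s-global} treat germs and curves on Hirzebruch surfaces, respectively.

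\section{Preliminaries}\label{s-prel}

Here we fix the terminology, recall the reflection groups that we need, and attach an element of such a group to a curve.

\subsection{Notations}
{\bf(1)} Put $\omega=e^{2\pi i/3}$ and $\zeta=e^{2\pi i/6}$. The \emph{angles} of a unitary operator $g$ are the numbers $\theta_j\in[0,1)$ such that $e^{2\pi i\theta_j}$ are its eigenvalues, and $\age(g)=\sum_j\theta_j$. Clearly,
\begin{equation}\label{e-inv}
\age(g)+\age(g^{-1})=\rk(g-1).
\end{equation}
By a \emph{reflection} we always mean a unitary operator with eigenvalues $\omega,1,\dots,1$. Its \emph{root} is a unit $\omega$-eigenvector $\alpha$, its \emph{mirror} is $\alpha^\perp$, and we denote it by $r_\alpha$.

\smallskip
{\bf(2)} A \emph{cusp} is a singular point of type $y^2=x^3$. For a reduced germ $C=\{f=0\}\subset(\C^2,0)$, we denote by $k(C)$ the largest $k$ such that the semiuniversal deformation of $C$ has fibers with $k$ cusps arbitrarily close to the central one. Other singular points are allowed. By openness of versality, the singular points of a nearby fiber can be deformed further independently of each other.

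The ideal $\cJ(\frac56C)$ consists of the germs $h$ such that $|h|^2|f|^{-5/3}$ is locally integrable, $\lambda(C)$ is its colength, and $\mu(C)$ is the Milnor number. For a curve with several singular points, $\lambda$ is the sum of the local colengths. Both $\lambda$ and $\mu$ are determined by the embedded resolution graph, so they are topological invariants.

\subsection{Reflection groups and the discriminant}\label{s-groups}
For $m=2,3,4,5$, let $G$ be the group $\Z/3$, $G_4$, $G_{25}$, $G_{32}$ of the Shephard--Todd list, respectively (see \cite{LT}). Put
\[ n=m-1,\qquad q=\frac6{6-m}. \]
The group $G$ is generated by reflections and acts irreducibly on $V=\C^n$. The characteristic polynomials of its elements have coefficients in $\Z[\omega]$. For $m\ge3$, the scalars in $G$ are the $q$-th roots of unity. From now on, roots and mirrors are those of the reflections in $G$.

We use the following result of Orlik and Solomon \cite{OS}: \emph{the algebra $\C[V]^G$ is freely generated by homogeneous polynomials $a_2,\dots,a_m$ with $\deg a_j=jq$, such that the polynomial}
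\[ \pi(v)=y^m+a_2(v)y^{m-2}+\dots+a_m(v) \]
\emph{has discriminant}
\begin{equation}\label{e-disc}
\Disc\pi(v)=\mathrm{const}\cdot\prod_{\text{mirrors }\alpha^\perp}\langle v,\alpha\rangle^3,\qquad \mathrm{const}\ne0.
\end{equation}
Thus $\pi$ is a Galois covering over the space of polynomials without multiple roots, whose fundamental group is $B_m$. We list some standard consequences.

\begin{enumerate}
\item[(G1)] The monodromy $B_m\to G$ is onto and takes the standard generators $\sigma_1,\dots,\sigma_n$ to reflections $r_1,\dots,r_n$. Their roots $\alpha_1,\dots,\alpha_n$ form a basis of $V$. For independent roots, the braid relations amount to $\langle\alpha_i,\alpha_j\rangle=0$ for $|i-j|>1$ and $|\langle\alpha_i,\alpha_{i+1}\rangle|^2=\frac13$. These conditions determine the representation up to isomorphism.
\item[(G2)] Let $v\ne0$, and let $m_1,\dots,m_l<m$ be the multiplicities of the zeros of $\pi(v)$. The stabilizer of $v$ is the image of the local fundamental group $B_{m_1}\times\dots\times B_{m_l}$. By (G1), it is the product of the groups attached to those $m_i$ which exceed $1$, acting on mutually orthogonal subspaces.
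\item[(G3)] In particular, all reflections are conjugate. Two distinct reflections are either simultaneously conjugate to $r_1,r_3$, or lie in a conjugate of $\langle r_1,r_2\rangle=G_4$. In the latter case their roots satisfy $|\langle\alpha,\beta\rangle|^2=\frac13$.
\end{enumerate}

\subsection{The monodromy of a curve}\label{s-mon}
Let $f=y^m+a_2(x)y^{m-2}+\dots+a_m(x)$ be a reduced polynomial over $\C\{x\}$. Denote by $N$ the order of its discriminant at $x=0$, and by $\beta\in B_m$ the braid traced by its zeros over a small circle. The exponent sum of $\beta$ is $N$. If $m\le5$, we can write $f=\pi(s(x))$ with a bounded multivalued function $s$ satisfying
\[ s(e^{2\pi i}x)=g\,s(x). \]
Here $g\in G$ is the image of $\beta$, defined up to conjugation. We call it the \emph{monodromy} of $f$.

A germ $C$ of multiplicity $m$ will always be given by such a polynomial of degree $m$, with the line $x=0$ not tangent to $C$. Then $N=\mu(C)+m-1$, see \cite{GS}.

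\begin{lemma}\label{l-upper}
Let $C$ be a reduced germ of any multiplicity $m$, and let $0\le k\le k(C)$. Modulo the normal subgroup generated by $\sigma_1^3$, the braid $\beta$ is a product of $N-3k$ conjugates of $\sigma_1$.
\end{lemma}

\begin{proof}
This is the usual braid monodromy argument, cf.\ \cite{Ru}. Take a nearby curve with $k$ chosen cusps. After a small generic substitution $x\mapsto x+\eps y$, their tangents are not vertical. The curve is still $m$-sheeted over a disc, with boundary braid $\beta$. Hence $\beta$ is a product of conjugates of the local braids at the singular points and at the ramification points of the projection. Each chosen cusp contributes $\sigma_1^3$. Any other local braid is a product of conjugates of $\sigma_1$, as one sees by smoothing the germ. The exponent sum gives the number of these factors.
\end{proof}

\begin{lemma}\label{l-lambda}
Let $f$ be any reduced polynomial as above with $2\le m\le5$. Then the sum $\lambda$ of the colengths over all singular points of $\{f=0\}$ on the line $x=0$ satisfies
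\begin{equation}\label{e-lambda}
3\lambda=N-3\age(g).
\end{equation}
\end{lemma}

\begin{proof}
Let $M$ be the $\C\{x\}$-module of polynomials in $y$ of degree at most $m-2$. The derivative $f_y$ belongs to the multiplier ideal, as the change of variables $(x,y)\mapsto(x,f)$ shows. Dividing by $f_y$, we see that $M$ maps onto $H^0(\cO/\cJ)$. For $h\in M$ put
\[ \|h\|_x^2=\int_\C|h|^2|f|^{-5/3}\,|dy|^2. \]
Since $m\le5$, the integral converges at infinity, uniformly in $x$. Therefore $\lambda=\dim M/M'$, where $M'$ consists of those $h$ for which $\|h\|^2_x$ is integrable near $x=0$.

For fixed $x\ne0$, the forms $h\,dy/z^5$ are holomorphic on the smooth compact curve $z^6=f$. We recall the classical facts about their periods \cite{DM,Mc}. The eigenspace of $H^1$ containing these forms has dimension $m-1$, and so it consists of them. Thus $\|\cdot\|$ is a flat Hermitian metric. The cycles lying over the arcs between consecutive zeros of $f$ give a basis of the dual space, and $\sigma_i$ acts as a complex reflection along the $i$-th cycle. If two zeros collide as $y^2=u$, the corresponding period behaves as $u^{1/2-5/6}$, so the nontrivial eigenvalue is $\omega^{-1}$. By (G1), the monodromy of the periods is complex conjugate to the representation $V$.

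Let $P$ be the period matrix of $1,y,\dots,y^{m-2}$. On the space of polynomials without multiple zeros, $(\det P)^3$ is single-valued, nowhere zero, and of moderate growth. Hence it is a constant times a power of the discriminant. Under rescaling of $y$, the determinant has weight $\sum_{j=1}^{m-1}(j-\frac{5m}6)=-\frac{m(m-1)}3$. Thus $\det P=\mathrm{const}\cdot\Disc^{-1/3}$, which has order $-N/3$ at $x=0$.

Let $\theta_j$ be the angles of $g$. In a flat orthonormal eigenbasis $e_j$, the square integrable holomorphic sections over the punctured disc form the module $L=\bigoplus_jx^{-\theta_j}\C\{x\}e_j$. Any element of $L$ equals $P(h)$, where the coefficients of $h$ are holomorphic for $x\neq0$. They are bounded by $\mathrm{const}\cdot\|h\|_x$, hence square integrable, hence holomorphic at $0$. So $L=P(M')$, and comparing the determinants of $L$ and $P(M)$ we get $\lambda=-\sum\theta_j+N/3$.
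\end{proof}

Formula \eqref{e-lambda} is akin to the relation between the Burau representation and the signatures of closed braids \cite{GG}.

\section{Factorization into reflections}\label{s-fact}

The goal of this section is to find the shortest factorizations of the elements of $G$. Note that $3\age(g)$ is an integer, because $(\det g)^3=1$.

\begin{definition}
An element $g\in G$ is \emph{short} if it is a product of $3\age(g)$ reflections of $G$. It is \emph{exceptional} if $m=5$ and either $g=\zeta$ or $g=\zeta r$ with a reflection $r$.
\end{definition}

\begin{theorem}\label{t-fact}
If $g\in G$ is a product of $\ell$ reflections, then $\ell\ge3\age(g)$. If $g$ is exceptional, then $\ell\ge3\age(g)+3$. Every element that is not exceptional is short.
\end{theorem}

We first describe the reflections that lower the age (Lemma \ref{l-age}). An averaging argument then produces such a reflection for all but a few spectra (Lemmas \ref{l-aver} and \ref{l-list}), and we treat the remaining spectra one by one.

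Suppose that $g$ has no eigenvalue $1$, and let $v_j$ be an orthonormal eigenbasis with angles $\theta_j$. For a root $\alpha$, put
\[ Q(\alpha)=\sqrt3\sum_j|\langle\alpha,v_j\rangle|^2\cot\pi\theta_j,\qquad
S=\sqrt3\sum_j\cot\pi\theta_j,\qquad D=|\det(1-g)|. \]

\begin{lemma}\label{l-age}
For every $g\in G$ we have $\age(r_\alpha g)\le\age(g)+\frac13$. If $g$ has no eigenvalue $1$, then
\begin{equation}\label{e-det}
|\det(1-r_\alpha^{-1}g)|=\tfrac12D\,|Q(\alpha)-1|,
\end{equation}
and $Q(\alpha)\le1$ implies $\age(r_\alpha^{-1}g)=\age(g)-\frac13$.
\end{lemma}

\begin{proof}
Let $p$ be the orthogonal projector onto $\C\alpha$, and put $r^t=e^{2\pi itp}$, so that $r^{1/3}=r_\alpha$. The eigenvalues of $r^tg$ can be written as $e^{2\pi i\theta_j(t)}$ with real analytic $\theta_j(t)$, $\theta_j(0)=\theta_j$. Their derivatives are $\|pv_j(t)\|^2$, where $v_j(t)$ are the orthonormal eigenvectors. So the derivatives are nonnegative and sum to $1$. This gives the first claim.

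Using $(1-e^{2\pi i\theta})^{-1}=\frac12(1+i\cot\pi\theta)$, we get for $0<t<1$
\[ |\det(r^t-g)|=D\,\big|1+(e^{2\pi it}-1)\langle(1-g)^{-1}\alpha,\alpha\rangle\big|
=D\sin\pi t\,\Big|\cot\pi t-\frac{Q(\alpha)}{\sqrt3}\Big|. \]
For $t=\frac13$ this is \eqref{e-det}. If $Q(\alpha)\le1$, the right-hand side does not vanish for $0<t<\frac13$. Hence all $\theta_j(-\frac13)$ are nonnegative, and they are the angles of $r_\alpha^{-1}g$.
\end{proof}

\begin{lemma}\label{l-aver}
If $Q(\alpha)>1$ for all roots, then $S\ge n(1+2/D)$, with equality only if $g$ is a scalar.
\end{lemma}

\begin{proof}
The determinant in \eqref{e-det} is a nonzero element of $\Z[\omega]$, so $Q(\alpha)\ge1+2/D$. By Schur's lemma, the sum of the projectors onto the root lines is a scalar. Hence the average of $Q$ over these lines is $S/n$, which proves the inequality.

In the case of equality, $Q$ is constant on the roots. It remains to show that the span $A$ of the projectors is $\End V$, since then all $\cot\pi\theta_j$ are equal. Let $X\in A$, and let $p$ be the projector onto a root $\alpha$. The space $A$ is stable under conjugation by $r_\alpha$, so it contains the eigencomponent $pX(1-p)$ of $X$. It also contains $pXp\in\C p$. Thus $pX\in A$. So $A$ is an algebra acting irreducibly, and $A=\End V$ by Burnside's theorem.
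\end{proof}

We encode a spectrum by a word, in which a digit $j$ stands for the angle $j/6$, and letters stand for the following sets of angles:
\[ A=\{\tfrac1{12},\tfrac7{12}\},\quad B=\{\tfrac14,\tfrac34\},\quad T=\{\tfrac1{18},\tfrac7{18},\tfrac{13}{18}\},\quad
R_h=\{\tfrac1h,\tfrac7h,\tfrac{13}h,\tfrac{19}h\}\bmod1. \]

\begin{lemma}\label{l-list}
If $Q(\alpha)>1$ for all roots, then the spectrum of $g$ is one of
\[ 11;\qquad112,\ A2;\qquad1111,\ 1113,\ 1122,\ A13,\ A22,\ T3,\ R_{30}. \]
\end{lemma}

\begin{proof}
The spectrum is a union of Galois orbits of roots of unity over $\Q(\omega)$, of size at most $4$. The number $S$ is additive over the orbits, and $D$ is multiplicative. The identity $\sum_{j=0}^{l-1}\cot\pi(\theta+\frac jl)=l\cot\pi l\theta$ gives the following values.
\[
\begin{array}{c|ccc|cc|cc|ccc}
\text{orbit}&1&2&3&A&B&T&\{\frac19,\frac49,\frac79\}&R_{15}&R_{24}&R_{30}\\ \hline
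S&3&1&0&6&0&9&3&6&12&18\\
D&1&\sqrt3&2&1&2&1&\sqrt3&1&1&1
\end{array}
\]
The other orbits are the complex conjugates of these, which have the opposite $S$ and the same $D$, and the primitive roots of orders $5$, $8$, $10$, which have $S=0$. Since $3\age(g)\in\Z$, the total number of orbits $1,3,5,T,\overline T$ is even. The spectra with this parity and with $S>n$ are the following, where a semicolon separates $n=2$, $3$ and $4$.
\[
\begin{array}{c|l||c|l}
(S,D)&\text{spectra}&(S,D)&\text{spectra}\\ \hline
(3,2)&13&(6,4)&1133,\ A33\\
(4,2\sqrt3)&123&(7,\sqrt3)&112,\ A2\\
(5,\sqrt3)&114,\ A4&(8,3)&1122,\ A22\\
(5,6)&1223&(9,2)&1113,\ A13,\ T3\\
(6,1)&11,\ A;\ \ 1115,\ A15,\ T5,\ R_{15}&(12,1)&1111,\ A11,\ AA,\ T1,\ R_{24}\\
(6,2)&B11,\ AB&(18,1)&R_{30}\\
(6,3)&1124,\ A24&&
\end{array}
\]
Lemma \ref{l-aver} leaves exactly the spectra in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-fact}]
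The first inequality follows from Lemma \ref{l-age}. An exceptional element has $3\age(g)\in\{2,3\}$, while $\ell\ge\rk(g-1)=4$. The determinant shows that $\ell\equiv3\age(g)\bmod3$, and the second inequality follows.

We prove the last assertion by induction on $m$ and, for fixed $m$, on the age. By (G2) and the induction on $m$,
\begin{equation}\label{e-fixed}
\text{every element with an eigenvalue $1$ is short.}
\end{equation}
Let $g$ be a non-exceptional element without eigenvalue $1$.

\smallskip{\it Step 1. Either $g$ is short, or $Q(\alpha)\le1$ for some root $\alpha$.}
We go through the list of Lemma \ref{l-list}. The spectra $1111$ and $1113$ are exceptional. The spectrum $11$ does not occur, as $\zeta\notin G_4$.

The spectra $112$, $1122$ and $A13$ do not occur either. Indeed, the elements $\omega g^{-1}$, $\zeta^{-1}g$ and $g^2$, respectively, would have the angles
\[ (\tfrac16,\tfrac16,0),\qquad(0,0,\tfrac16,\tfrac16),\qquad(\tfrac16,\tfrac16,\tfrac13,0). \]
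In each case the number of nonzero angles exceeds three times the age, contrary to \eqref{e-fixed}.

For the spectrum $T3$, the element $\zeta^{-1}g^3$ is a reflection. Its root is an eigenvector of $g$ with angle $\frac12$, so it has $Q=0$.

For the spectrum $A22$, the element $\omega^{-1}g$ has order $4$ and fixes a plane pointwise. By (G2), we may assume that this is the fixed plane of $\langle r_1,r_2\rangle$. It contains $\alpha_4$, and $Q(\alpha_4)=1$.

For the spectra $A2$ and $R_{30}$, there is an eigenvector $v$ with eigenvalue $e^{2\pi i/mq}$. Then $a_j(v)=0$ for $j<m$, and after rescaling $v$ we have $\pi(x^{1/mq}v)=y^m-x$. The stabilizer of $v$ is trivial, so $g$ is the monodromy of $y^m-x$. Hence $g$ is conjugate to $r_1\cdots r_n$. Since $3\age(g)=n$, it is short.

\smallskip{\it Step 2.} Let $Q(\alpha)\le1$ and $r=r_\alpha$. By Lemma \ref{l-age} and the induction on the age, we are done unless $r^{-1}g$ is exceptional. As $g$ is not exceptional, the remaining case is $g=\zeta rr'$ with a reflection $r'$. It is enough to find a root $\gamma$ with $Q(\gamma)=1$. Indeed, $r_\gamma^{-1}g$ then has age $\age(g)-\frac13$, and it is short by \eqref{e-det} and \eqref{e-fixed}. By (G3), there are three possibilities up to conjugation.

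If $r=r'=r_1$, then $Q(\gamma)=3-6|\langle\gamma,\alpha_1\rangle|^2$, and we take $\gamma=\alpha_2$.

If $r=r_1$, $r'=r_3$, then $Q(\gamma)=3-3|\langle\gamma,\alpha_1\rangle|^2-3|\langle\gamma,\alpha_3\rangle|^2$, and again we take $\gamma=\alpha_2$.

If $r,r'$ do not commute, then on the span of their roots $rr'$ has trace $\omega$ and determinant $\omega^2$, hence angles $\frac16,\frac12$. So $g$ has angles $\frac16,\frac16,\frac13,\frac23$, and $\omega^{-1}g^2$ is a reflection. Its root $\gamma$ is an eigenvector of $g$ with angle $\frac13$, and $Q(\gamma)=1$.
\end{proof}

\section{The maximal number of cusps: singular points}\label{s-local}

In this section we compute $k(C)$ for germs of multiplicity at most five.

\begin{theorem}\label{t-local}
Let $C$ be a reduced plane curve singularity of multiplicity $m\le5$, and let $C'$ be its strict transform under the blow-up of the singular point. Then
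\[ k(C)=\begin{cases}\lambda(C)-1,&\text{if $m=5$ and $\mu(C)\le3\lambda(C')+17$,}\\ \lambda(C),&\text{otherwise.}\end{cases} \]
\end{theorem}

\begin{example}
For $E_6$, $E_7$ and $E_8$ we get $k=2$. For $\widetilde E_7$ and $\widetilde E_8$ we get $k=3$ and $k=4$, in agreement with \cite{Ly,Lo}. An ordinary point of multiplicity five has $\mu=16$, $\lambda=6$ and $k=5$.
\end{example}

The upper bound will follow from the preceding sections. For the lower bound, we attach a vector bundle to a factorization of the monodromy and compute its cohomology (Lemma \ref{l-coh}). General sections of this bundle define curves with cusps only (Lemma \ref{l-gen}). When the monodromy is short, some of these curves converge to $C$ (Lemma \ref{l-short}). The exceptional case is reduced to an ordinary point of multiplicity five (Lemmas \ref{l-five} and \ref{l-exc}).

Let $g\in G$ be a product of $\ell$ reflections. Choose distinct points $x_1,\dots,x_\ell\in\C$. Consider multivalued holomorphic functions $\C\setminus\{x_1,\dots,x_\ell\}\to V$ whose monodromies along a standard system of loops are the given reflections, ordered so that the monodromy along a large circle is $g$. Such functions, defined locally and bounded near the points $x_i$ and $\infty$, form a vector bundle $\cE$ of rank $n$ on $\PP^1$. Near a puncture with local coordinate $t$, a frame of $\cE$ is given by $t^{\theta_j}v_j$, where $v_j$ and $\theta_j$ are the eigenvectors and the angles of the local monodromy. If $s$ is a section of $\cE$, then $\pi(s)$ is single-valued and locally bounded, hence holomorphic.

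\begin{lemma}\label{l-coh}
The space $H^0(\cE)$ consists of constant vectors fixed by $g$, and
\[ \chi(\cE)=\dim\Fix(g)+\age(g)-\ell/3. \]
In particular, if $\ell=3\age(g)$, then $H^1(\cE)=0$, $H^0(\cE)=\Fix(g)$, and $\cE(\infty)$ is globally generated.
\end{lemma}

\begin{proof}
For a global section $s$, the function $\|s\|^2$ is bounded and subharmonic, hence constant. So $ds=0$. The local frames give $\deg\cE=-\ell/3-\age(g^{-1})$, and the formula follows from the Riemann--Roch theorem and \eqref{e-inv}. If $\ell=3\age(g)$, then $h^1=h^0-\dim\Fix(g)\le0$. Finally, $H^1(\cE)=0$ means that $\cE$ is a sum of line bundles of degrees at least $-1$.
\end{proof}

\begin{lemma}\label{l-gen}
Let $s$ be a section of $\cE$ over an open set $U\subset\C$, and let $W$ be a finite-dimensional space of sections that generates $\cE$ over $U$. For almost all $w\in W$, the discriminant of $\pi(s+w)$ has simple zeros at the points $x_i\in U$, and all its other zeros are triple. The curve $\pi(s+w)=0$ has one cusp over each triple zero, and no other singular points.
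\end{lemma}

\begin{proof}
Near $x_i$ we have $s+w=s_0(x)+(x-x_i)^{1/3}\varphi(x)\alpha$, where $s_0$ and $\varphi$ are holomorphic and $s_0\perp\alpha$. For general $w$, we have $\varphi(x_i)\ne0$, and $s_0(x_i)$ lies on no mirror other than $\alpha^\perp$. By \eqref{e-disc}, the discriminant has a simple zero, so the curve is smooth over $x_i$.

Away from the points $x_i$, the map $(x,w)\mapsto s(x)+w(x)$ is a submersion. By Sard's theorem, for almost all $w$ the function $s+w$ is transversal to all mirrors and avoids their pairwise intersections. By \eqref{e-disc}, each crossing of a mirror is a triple zero of the discriminant. There the polynomial has one double zero and $m-2$ simple ones, so the curve has one singular point, with equation $y^2=x^3$ in suitable coordinates.
\end{proof}

\begin{lemma}\label{l-short}
If the monodromy $g$ of $C$ is short, then $k(C)\ge\lambda(C)$.
\end{lemma}

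\begin{proof}
Let $\cE$ correspond to a factorization with $\ell=3\age(g)$. Write the equation of $C$ as $\pi(s(x))$, where
\[ s(x)=\sum_j\varphi_j(x)\,x^{\theta_j}v_j, \]
$v_j$ is an eigenbasis of $g$ with angles $\theta_j$, and $\varphi_j\in\C\{x\}$.

If $\theta_j=0$, let $u_j=v_j\in H^0(\cE)$. If $\theta_j>0$, then $x^{\theta_j}v_j$ is a section of $\cE(\infty)$ near $\infty$. Since $H^1(\cE)=0$, there is $u_j\in W:=H^0(\cE(\infty))$ such that $u_j-x^{\theta_j}v_j$ is bounded near $\infty$. Put $\eps=\tau^{|G|}$, so that the powers $\eps^{\theta_j}$ are monomials in $\tau$. For $\tau\ne0$ and $w\in W$ consider
\[ s_{\tau,w}(x)=\sum_j\varphi_j(x)\,\eps^{\theta_j}u_j(x/\eps)+\eps\,w(x/\eps). \]
The polynomial $\pi(s_{\tau,w})$ has holomorphic coefficients in a fixed small disc $|x|\le\rho$.

Near $\infty$, a section of $\cE$ is a convergent series in nonnegative powers of $x^{-1/|G|}$. Therefore, near the circle $|x|=\rho$, the function $s_{\tau,w}$ extends holomorphically to $\tau=0$, and $s_{0,0}=s$. By the Cauchy formula, $\pi(s_{\tau,w})$ is holomorphic in $(x,\tau,w)$ near the origin. Thus it is a deformation of $C$.

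For small $\tau$ and $w$, its discriminant has $N$ zeros in the disc, counted with multiplicities. If $\tau\ne0$ and $w$ is general, Lemma \ref{l-gen} shows that the $\ell$ points $\eps x_i$ are simple zeros, and that the curve has $(N-\ell)/3$ cusps. This number is $\lambda(C)$ by Lemma \ref{l-lambda}.
\end{proof}

\begin{lemma}\label{l-five}
An ordinary point of multiplicity five with a general tangent cone has $k\ge5$.
\end{lemma}

\begin{proof}
There is an irreducible quintic $\Gamma\subset\PP^2$ whose singular points are five cusps (see \cite{De1}). Let $\Phi(x,y)$ be its equation in an affine chart whose line at infinity is transversal to $\Gamma$, and let $\Phi_5$ be the leading form. At a cusp with parameter $t$, the Jacobian ideal in $\cO_\Gamma$ is $t^3\C\{t\}$. The normalization of $\Gamma$ has genus $1$. On it, the bundle $\cO(4)$ twisted down by three times each cusp has degree $5$, and so has no $H^1$. Hence the polynomials of degree at most $4$ map onto the sum of the Tjurina algebras of the cusps. By the implicit function theorem, if $\Phi$ is included in a holomorphic family of functions, then all five cusps can be restored in the nearby members by adding small polynomials of degree at most $4$.

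First apply this to variations of $\Phi_5$. The leading forms of quintics such as $\Gamma$ form a constructible set with nonempty interior, so they include the general binary quintic. Now let $f$ be a germ with initial form $\Phi_5$, and take the family
\[ \tau^{-5}f(\tau x,\tau y)+\Phi-\Phi_5. \]
Restoring the cusps and scaling back, we obtain a deformation of $f$ with five cusps.
\end{proof}

\begin{lemma}\label{l-exc}
If the monodromy $g$ of $C$ is exceptional, then $k(C)\ge\lambda(C)-1$.
\end{lemma}

\begin{proof}
Write $g=\zeta r_\alpha^{\,\ell}$ with $\ell\in\{0,1\}$, so that $3\age(g)=2+\ell$. Then $s=x^{1/6}s'$, where
\[ s'=s_0(x)+x^{\ell/3}\varphi(x)\alpha \]
with holomorphic $s_0\perp\alpha$ and $\varphi$. Since $\deg a_j=6j$, the equation of $C$ is $x^5f'(x,y/x)$, where $f'=\pi(s')$. Deform $C$ by replacing $s'$ with
\[ s_0(x)+w+(x-\eps)^{\ell/3}(\varphi(x)+c)\alpha,\qquad w\in\alpha^\perp,\quad c,\eps\in\C. \]
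Let $\eps\ne0$, and let $w,c$ be general and small. The value of this function at $x=0$ is a general vector, so the new curve has an ordinary point of multiplicity five with a general tangent cone. This point contributes $20$ to the discriminant. By Lemma \ref{l-gen}, the curve also has $(N-20-\ell)/3$ cusps. Lemma \ref{l-five} adds five more, and the total is $(N-5-\ell)/3=\lambda(C)-1$ by \eqref{e-lambda}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-local}]
By Lemma \ref{l-upper}, $g$ is a product of $N-3k(C)$ reflections. Theorem \ref{t-fact} and \eqref{e-lambda} give $k(C)\le\lambda(C)$, and $k(C)\le\lambda(C)-1$ if $g$ is exceptional. By Theorem \ref{t-fact} and Lemmas \ref{l-short} and \ref{l-exc}, these bounds are attained.

It remains to recognize the exceptional case when $m=5$. The strict transform is given by the monic polynomial $x^{-5}f(x,xy)$. Its monodromy is $g'=\zeta^{-1}g$, and its discriminant has order $N-20=\mu(C)-16$. By Lemma \ref{l-lambda},
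\begin{equation}\label{e-strict}
3\age(g')=\mu(C)-16-3\lambda(C').
\end{equation}
The element $g$ is exceptional if and only if $g'$ is the identity or a reflection. By Theorem \ref{t-fact}, this is equivalent to $3\age(g')\le1$.
\end{proof}

\begin{corollary}\label{c-bries}
Let $2\le m\le5$ and $p\ge m$. If $C$ has the topological type of $y^m+x^p=0$, then
\[ k(C)=\sum_{j=1}^{m-1}\Big\lfloor p\Big(\frac56-\frac jm\Big)\Big\rfloor, \]
except when $m=5$ and $p\equiv5\bmod30$, where $k(C)$ is smaller by one.
\end{corollary}

\begin{proof}
The sum is $\lambda(C)$, which is the number of pairs of positive integers $(i,j)$ with $\frac ip+\frac jm\le\frac56$. For $m=5$, the right-hand side of \eqref{e-strict} is three times the sum of the fractional parts of $(p-5)b/30$ for $b=1,7,13,19$. If $5\nmid p$, these are distinct and congruent modulo $\frac15$, so their sum exceeds $1$. If $5\mid p$, they are all equal to the same multiple of $\frac16$. Hence \eqref{e-strict} is at most $1$ exactly when $30\mid p-5$.
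\end{proof}

\section{The maximal number of cusps: Hirzebruch surfaces}\label{s-global}

In this section we consider reduced curves on $\FF_e$, $e\ge1$, that meet a fiber in $m$ points and are disjoint from the negative section. We call them \emph{proper $m$-gonal curves}. Up to an automorphism of $\FF_e$, they are given by equations
\[ y^m+a_2(x)y^{m-2}+\dots+a_m(x)=0,\qquad\deg a_j\le je. \]
We may assume that the fiber $x=\infty$ is transversal to the curve. The scaling $(x,y)\mapsto(\tau x,\tau^ey)$ then presents the curve as a deformation of a germ $\prod_i(y-c_ix^e)=0$ with distinct $c_i$. This germ has the topological type of $y^m+x^{me}=0$, its braid is the $e$-th power of the full twist, and $N=m(m-1)e$.

\begin{theorem}\label{t-global}
The maximal number of cusps of a proper $m$-gonal curve on $\FF_e$ is
\[
\begin{array}{ll}
e+2\lfloor e/2\rfloor,&\text{if }m=3,\\
3e+3\lfloor e/3\rfloor,&\text{if }m=4,\\
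6e+4\lfloor e/6\rfloor,&\text{if }m=5,\ e\not\equiv1\bmod6,\\
6e+4\lfloor e/6\rfloor-1,&\text{if }m=5,\ e\equiv1\bmod6.
\end{array}
\]
It is attained by an irreducible curve without other singular points.
\end{theorem}

The trigonal case is within the scope of \cite{De2}, and we include it for comparison.

\begin{proof}
The upper bound is Corollary \ref{c-bries} with $p=me$. The monodromy is the scalar $g=e^{2\pi ie/q}$. Choose a factorization of $g$ into $\ell$ reflections as follows. If $g$ is not exceptional, take $\ell=3\age(g)$. If $g=\zeta$ and $m=5$, take $\ell=5$, which is possible by Lemmas \ref{l-upper} and \ref{l-five}. In both cases, the number in the statement is $(N-\ell)/3$ by \eqref{e-lambda}.

Let $\cE$ be the associated bundle, and let $\cE'=\cE(\lceil e/q\rceil\infty)$. A frame of $\cE'$ near $\infty$ is $x^{e/q}v_j$, where $v_j$ is a basis of $V$. So for $s\in H^0(\cE')$, the coefficient $a_j(s)$ is a polynomial of degree at most $je$.

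If $g$ is not exceptional, then $\cE'$ is globally generated by Lemma \ref{l-coh}. If $g$ is exceptional, the same lemma gives $h^0(\cE)=0$ and $h^1(\cE)=1$. Then $\cE=\cO(-1)^3\oplus\cO(-2)$, and $\cE'$ is globally generated for $e\ge7$. The remaining case $m=5$, $e=1$ is the quintic with five cusps.

Take a general section $s$ of $\cE'$. Its leading coefficient at $\infty$ lies on no mirror, so the discriminant of $\pi(s)$ has degree $N$. By Lemma \ref{l-gen}, the curve $\pi(s)=0$ has $(N-\ell)/3$ cusps and no other singular points. It is irreducible, since two components disjoint from the negative section would intersect.
\end{proof}

\appendix

\section{Failure of the formula for six sheets}\label{s-six}

For $m=6$ the reflection group becomes infinite. We show that the bound \eqref{e-bound} can then fail to be sharp by more than one, for an arithmetic reason. Note that $\lambda=10e$ for the germ $y^6+x^{6e}=0$.

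\begin{proposition}\label{p-six}
Let $C$ have the topological type of $y^6+x^{6e}=0$. Then $k(C)\le10e-1$, and equality implies that $e=a^2+ab+b^2$ for some $a,b\in\Z$. Conversely, for every such $e\ge1$ there is a proper hexagonal curve on $\FF_e$ with $10e-1$ cusps.
\end{proposition}

\begin{proof}
{\it Step 1. The construction.} The dual of a smooth cubic is a sextic of class $3$ with nine cusps. Projecting it from a general point, we get a proper hexagonal curve on $\FF_1$ with three simple vertical tangents. Identify the base with $E/\langle\omega\rangle$, where $E=\C/\Z[\omega]$, so that these tangents lie over the three branch points. Multiplication by an element of $\Z[\omega]$ of norm $e$ descends to a self-map of the base of degree $e$. It is ramified only over these three points. Their preimage consists of the same three points and of $e-1$ triple points. Hence the pulled back curve has $9e+(e-1)$ cusps.

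\smallskip{\it Step 2. A representation.} Take a Hermitian space over $\Q(\omega)$ with basis $\alpha_1,\dots,\alpha_6$, where $\langle\alpha_i,\alpha_i\rangle=3$, $\langle\alpha_i,\alpha_{i+1}\rangle=\sqrt{-3}$, and non-adjacent basis vectors are orthogonal. The leading principal minors of the Gram matrix are $3,6,9,9,0,-27$. So the form is nondegenerate, and the span of $\alpha_1,\dots,\alpha_5$ equals $\delta^\perp$ for an isotropic vector $\delta$. The quotient $\delta^\perp/\delta$ is positive definite. For $\langle\alpha,\alpha\rangle=3$ put
\[ r_\alpha(v)=v+\tfrac13(\omega-1)\langle v,\alpha\rangle\alpha. \]
Then $\sigma_i\mapsto r_{\alpha_i}$, $1\le i\le5$, is a representation of $B_6$ that kills $\sigma_1^3$ and fixes $\delta$.

The full twist maps to $c^6$, where $c=r_{\alpha_1}\cdots r_{\alpha_5}$. Being central, it preserves the lines of $\alpha_1,\dots,\alpha_5$. Adjacent lines are not orthogonal, so it acts on $\delta^\perp$ as a scalar, and this scalar is $1$ because $\delta$ is fixed. Thus $c^6$ is one of the transvections
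\[ T_t(v)=v+\tfrac{\sqrt{-3}}3\,t\,\langle v,\delta\rangle\delta,\qquad t\in\Q, \]
say $c^6=T_{t_0}$. The operator $c-1$ has rank $5$, as the roots are independent. On the other hand, $c$ is trivial on $\delta$ and on the quotient by $\delta^\perp$. So $c$ has a nontrivial Jordan block, and $t_0\ne0$.

\smallskip{\it Step 3. Products of three reflections.} Suppose that $T_t=r_{\beta_3}r_{\beta_2}r_{\beta_1}$, where $\beta_i\in\delta^\perp$ and $\langle\beta_i,\beta_i\rangle=3$. This product is trivial on $\delta^\perp/\delta$, so the $\beta_i$ are proportional modulo $\delta$. After rescaling, $\beta_i=\beta_1-\overline p_i\delta$ with $p_i\in\Q(\omega)$ and $p_1=0$.

On the hyperplane $\langle v,\delta\rangle=1$, the reflection $r_{\beta_i}$ acts on the coordinate $z=\langle v,\beta_1\rangle$ as the rotation by $\omega$ about $p_i$. If it changes $z$ by $\Delta_i$, then it changes $v$ by $\frac13\Delta_i\beta_i$. Start from $z=0$. Since $T_t$ preserves $z$, we get
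\[ \Delta_1=0,\qquad\Delta_2=-\Delta_3=(1-\omega)p_2,\qquad p_3=-\omega p_2. \]
The total change of $v$ is
\[ -\tfrac13\Delta_2(\overline p_2-\overline p_3)\,\delta=\tfrac{\sqrt{-3}}3\,|p_2|^2\delta. \]
Hence $t=|p_2|^2$ is a norm from $\Q(\omega)$.

\smallskip{\it Step 4.} By Lemma \ref{l-upper}, $T_{et_0}$ is a product of $30e-3k(C)$ conjugates of $r_{\alpha_1}$. It is not the identity, so $k(C)\le10e-1$. In the case of equality, $et_0$ is a norm by Step 3. The sextic with nine cusps shows that $t_0$ is a norm as well. Therefore $e$ is a norm from $\Q(\omega)$. Since $\Z[\omega]$ is a principal ideal domain, $e$ is a norm from $\Z[\omega]$.
\end{proof}

\end{document}
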